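\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Universal Torelli by Riemann--Roch]{A Riemann--Roch proof of the\\
universal Torelli theorem\\ for elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajan and Subramanian proved that effective isometries between the
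N\'eron--Severi lattices of two semistable elliptic surfaces, given
compatibly over all finite separable covers of the base, are induced by a
unique isomorphism. We give a short proof, in which the isomorphism is
constructed by Riemann--Roch from one smooth multisection. The proof needs no
isogeny theorem, no Galois representation and no analysis of torsion
sections. It is valid over every field, and the isomorphism is always defined
over that field. Their theorem for non-effective isometries is obtained on
the way, in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

A Torelli theorem recovers a variety from linear data attached to it. In the
strong form known for $K3$ surfaces it recovers isomorphisms too: an effective
Hodge isometry comes from exactly one of them.

The N\'eron--Severi lattice of an elliptic surface $X\to C$ is too coarse for
this purpose, since it does not vary with moduli. Rajan and Subramanian
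\cite{RS} discovered that the lattices of all the base changes of $X$, taken
together, do suffice. For semistable surfaces over a field that is finitely
generated or of characteristic zero, they showed that a compatible family of
effective isometries of these lattices comes from an isomorphism.

Their proof, the only one we know of, goes through the torsion of the generic
fibres. The family of isometries identifies the Tate modules, and the theorems
of Tate, Serre, Zarhin, Faltings and Deligne provide isogenies. These are
improved to an isomorphism one prime at a time, with a separate argument at
the characteristic. The given family is then compared with this isomorphism on
torsion sections, on fibre components and on all sections, by means of N\'eron
models, Tate uniformization and the narrow Mordell--Weil group.

We construct the isomorphism directly. Take a smooth ample curve $D\subset X$
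and use $D\to C$ itself as the base change. The new surface has a tautological
section, which the isometry converts into a morphism $f$ from $D$ to the
second surface $X'$. If $D$ is chosen in a class containing many fibres, the
degree of $f$ is small compared with the genus of $D$, and a count of sections
shows that $f$ extends to an isomorphism $X\to X'$. For an effective family,
this isomorphism and the isometry agree on the class of $D$. They then agree
everywhere, because an isometry of a hyperbolic lattice is determined by its
value on one general vector of positive square.

The principle that a map of small degree on a very positive divisor extends to
the ambient variety is not new. The closest result is that of Serrano
\cite{Se}: a morphism of degree $d$ to $\PP^1$ from a smooth curve $D$ on a
smooth complex surface extends if $D^2>(d+1)^2$. See \cite{Pa} for this and
for related work of Sommese and Reider. We prove the variant we need from
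scratch. The choice of a vector with trivial stabilizer is familiar from the
construction of Dirichlet domains; see \cite{To}. From \cite{RS} we keep the
first step, that fibres and fibral divisors are preserved, together with the
idea of deducing it from covers of large degree. We reprove that step, and use
no result of \cite{RS}. Their description of the group of all universal
isometries is not treated here.

\subsubsection*{Outline of the paper}
Section~\ref{sec:theorems} contains the definitions and statements, and
Section~\ref{sec:fibral} deals with fibral divisors. The extension of maps
from a multisection is proved in Section~\ref{sec:extension} and applied to
the tautological section in Section~\ref{sec:weak}. Effectivity enters in
Section~\ref{sec:effectivity}, and Section~\ref{sec:main} completes the proof.

\section{Elliptic surfaces and statement of the theorems}\label{sec:theorems}

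Let $k$ be any field and $\bar k$ a separable closure. A bar denotes extension
of constants to $\bar k$. Let $C$ be a regular, projective, geometrically
integral curve over $k$, with function field $K$. By an \emph{elliptic
surface} $\cE\colon X\xrightarrow{\pi}C$ we mean the minimal regular
projective model of an elliptic curve $E/K$ whose $j$-invariant is
transcendental over $k$. Its zero section is $O$. It is \emph{semistable} if
$E$ has good or split multiplicative reduction everywhere. Isomorphisms of
elliptic surfaces are isomorphisms over $C$, and need not preserve zero
sections. Objects attached to a second surface $\cE'$ carry a prime.

We write $NS(\bar X)$ for the group of divisors on $\bar X$ modulo algebraic
equivalence, and $F$ for the class of the fibre over a $\bar k$-point. The
subgroup $NS(X)$ is the image of $\mathrm{Pic}_{X/k}(k)$. It contains the
classes of divisors on $X$, and its elements are Galois invariant.

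\subsection{Base change}
Let $\cB_C$ consist of the finite separable morphisms
$b\colon B\to C\times_k l$, where $l\subset\bar k$ is finite over $k$ and $B$
is a regular, projective, geometrically integral curve over $l$. Any two
members are dominated by a third. Let $\cE_b\colon X_b\to B$ be the elliptic
surface attached to $E$ over $l(B)$.

If $\cE$ is semistable, then so is $\cE_b$, and $X_b$ is the minimal
desingularization of $X\times_CB$ \cite[\S10.3]{Liu}. We therefore have a
morphism $p_b\colon X_b\to X$. The map $p_b^*$ multiplies intersection numbers
by $\deg b$, and $p_b^*F=(\deg b)F_b$. A section lies in the smooth locus of
$\pi$, over which $X\times_CB$ is already regular, so its pullback is a
section.

\begin{definition}[\cite{RS}]
Let $\cE$ and $\cE'$ be semistable elliptic surfaces over $C$. A
\emph{universal isometry} $\Phi\colon UNS(\cE)\to UNS(\cE')$ is a family of
bijective isometries
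\[ \phi_b\colon NS(X_b)\to NS(X'_b),\qquad b\in\cB_C, \]
such that $\phi_{b\circ a}\circ p_a^*=p_a^*\circ\phi_b$ for all $a\in\cB_B$.
It is \emph{effective} if each $\phi_b$ takes effective classes to effective
classes.
\end{definition}

We write $\phi$ for the member indexed by the identity of $C$. Constant field
extensions are among the base changes. Hence $\phi_b$ extends to an isometry
$NS(\bar X_b)\to NS(\bar X'_b)$, which is effective if $\Phi$ is, and for
which we use the same name. Also, $\Phi$ restricts to a universal isometry
$UNS(\cE_b)\to UNS(\cE'_b)$, so whatever is proved in general for $\phi$ holds
for every $\phi_b$.

\subsection{The universal Torelli theorems}
An isomorphism $\cE\to\cE'$ induces an effective universal isometry by base
change and direct image. The main theorem says that there are no others.

\begin{theorem}\label{main}
Let $\cE$ and $\cE'$ be semistable elliptic surfaces over $C$, the field $k$
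being arbitrary. Every effective universal isometry
$\Phi\colon UNS(\cE)\to UNS(\cE')$ is induced by a unique isomorphism
$\theta\colon\bar\cE\to\bar\cE'$, and $\theta$ is defined over $k$.
\end{theorem}

\begin{theorem}\label{weak}
If there is any universal isometry $UNS(\cE)\to UNS(\cE')$, then $\cE$ and
$\cE'$ are isomorphic over $k$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 2 and 3]{RS}. There $k$ is finitely
generated or of characteristic zero. In the second case a quadratic extension
of $k$ is allowed, unless every singular fibre has at least three components.
\end{remark}

\section{Fibres and fibral divisors}\label{sec:fibral}

\subsection{Standard facts}
A divisor is \emph{fibral} if it is supported in fibres, and a class is fibral
if it contains such a divisor. Put $\chi_X=\chi(\cO_X)$, and let $g$ be the
arithmetic genus of $C$. Besides Riemann--Roch, Serre duality and vanishing,
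and Bertini's theorem, we use the following facts; see \cite{SS} and
\cite[Chapter 9]{Liu}.

\begin{enumerate}
\item[(F1)] Divisors on $\bar X$ modulo numerical equivalence form a lattice
of finite rank $\rho$ and signature $(1,\rho-1)$. A fibral divisor orthogonal
to all fibre components is the pullback of a divisor on $\bar C$.
\item[(F2)] We have $\chi_X>0$, the canonical class $K_X$ is numerically
$(2g-2+\chi_X)F$, and every section has self-intersection $-\chi_X$.
\item[(F3)] An isomorphism of generic fibres extends uniquely to the elliptic
surfaces. Over any extension of $K$, the only automorphisms of $E$ fixing the
origin are the identity and the inversion $\iota$.
\end{enumerate}

Over an imperfect field, $X$ may be regular without being smooth. This does no
harm. The first part of (F1) follows by pulling back to a resolution over the
algebraic closure. Fact (F2) follows from $\omega_{X/C}=\pi^*\omega$ and
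$R^1\pi_*\cO_X=\omega^{-1}$, where $\omega$ is a line bundle on $C$ and
$12\deg\omega$ is the degree of the minimal discriminant.

Since $p_b^*O=O_b$, (F2) gives $\chi_{X_b}=(\deg b)\chi_X$ for semistable
$\cE$.

\subsection{Divisors of fibre degree zero and one}

\begin{lemma}\label{rr}
Let $Z$ be a divisor on $\bar X$.
\begin{enumerate}
\item If $Z\cdot F=0$ and $Z^2>-2\chi_X$, then $Z$ is linearly equivalent to a
fibral divisor.
\item If $Z\cdot F=1$ and $Z^2\geq-\chi_X$, then $Z$ is algebraically
equivalent to the sum of a section and an effective fibral divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cO(Z)$ is trivial on the generic fibre, we are in case (1) and its
conclusion holds. Suppose it is not. In both cases it then has no $H^1$ on the
generic fibre. So $R^1\pi_*\cO(Z)$ has finite support, and $\cL=\pi_*\cO(Z)$
is locally free of rank $Z\cdot F$. The Leray spectral sequence and
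Riemann--Roch give
\[ \chi(\cL)\geq\chi(\cO(Z))
   =\chi_X+\tfrac12\bigl(Z^2-(2g-2+\chi_X)\,Z\cdot F\bigr). \]
In case (1) the left side is zero and the right side is positive, a
contradiction. In case (2) we get $\deg\cL+1-g\geq1-g$, so $\deg\cL\geq0$. The
nonzero map $\pi^*\cL\to\cO(Z)$ shows that the class $Z-(\deg\cL)F$ is
effective, and hence so is the class of $Z$. An effective divisor of degree
one on the fibres is a section plus an effective fibral divisor.
\end{proof}

By (1) and (F1), a numerically trivial divisor is linearly equivalent to the
pullback of a divisor of degree zero on $\bar C$. Thus $NS(\bar X)$ is the
lattice of (F1), and restriction to the generic fibre is well defined on it,
with kernel the fibral classes. This is the familiar Shioda--Tate description.
It shows that a class $Z$ is fibral if $p_b^*Z$ is, and it has the following
consequence.

\begin{enumerate}
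\item[(F4)] A class $Z$ with $Z\cdot F=1$ is congruent, modulo fibral classes,
to exactly one section. If $Z\in NS(X)$, that section is Galois invariant, and
so is defined over $k$.
\end{enumerate}

\subsection{Preservation of fibres}
The next statement corresponds to \cite[Propositions 10 and 11]{RS}.

\begin{proposition}\label{fibres}
For any universal isometry, $\phi(F)=\pm F'$, and $\phi$ takes fibral classes
to fibral classes.
\end{proposition}

\begin{proof}
Let $v$ be a component of the fibre over a closed point $t$ of $\bar C$.
Choose $u\in\bar k(C)$ that is a unit at $t$ and has a simple zero elsewhere.
For $n$ invertible in $k$, adjoining $u^{1/n}$ gives a cover $b$ of degree $n$
in which $t$ splits completely. We have
\[ n\,\phi(F)\cdot F'=\phi_b(p_b^*F)\cdot p_b^*F'
   =n^2\,\phi_b(F_b)\cdot F'_b . \]
So $\phi(F)\cdot F'$ is divisible by arbitrarily large $n$, and vanishes. A
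form of signature $(1,\rho-1)$ has no isotropic plane, so $\phi(F)$ and $F'$
are proportional. Both are primitive, since a fibre has intersection number
one with a section. Hence $\phi(F)=\pm F'$, and likewise
$\phi_b(F_b)=\pm F'_b$.

Next, $p_b^*v$ is a sum of $n$ disjoint copies $v_i$ of $v$, with
$v_i^2=v^2$. Take $n$ so large that $v^2>-2n\chi_{X'}$. By
Lemma~\ref{rr}(1) each $\phi_b(v_i)$ is fibral. So their sum $p_b^*\phi(v)$ is
fibral, and therefore so is $\phi(v)$.
\end{proof}

\section{Extension of maps from a multisection}\label{sec:extension}

The following proposition is the source of all our isomorphisms. It involves
no isometries.

\begin{proposition}\label{extension}
Let $H$ be a divisor on $X$ such that
\[ N:=H\cdot F>12\qquad\text{and}\qquad H^1(X,\cO_X(4O-H))=0, \]
and let $c$ be an integer. There is a number $d_0$, unchanged by finite
separable extension of $k$, with the following property. Let $\fd$ be a
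divisor of degree $d\geq d_0$ on $C$, let $D\in|H+\pi^*\fd|$ be an integral
curve, and let $f\colon D\to X'$ be a morphism over $C$ with
\[ f_*D\cdot O'\leq d+c. \]
Then either $f(D)$ is a section, or $f$ extends to an isomorphism
$\cE\to\cE'$.
\end{proposition}

\begin{proof}
Choose a divisor $\fm$ on $C$ such that the Weierstrass coordinates $1,x,y$ of
$E'$ define global sections $z_0,z_1,z_2$ of $M=\cO_{X'}(3O'+\pi'^*\fm)$.
These embed $E'$ in $\PP^2_K$ as a cubic $Q=0$. With a constant $c_1$
depending only on $c$, $N$ and $\deg\fm$, we have
\[ \deg f^*M\leq3d+c_1. \]
Put $G=4O+\pi^*\fd$, and consider the exact sequence
\[ 0\to\cO_X(4O-H)\to\cO_X(G)\to\cO_D(G)\to0 . \]
Its first term does not depend on $\fd$ and has no $H^1$. So every section of
$\cO_D(G)$ lifts to $X$, and by Riemann--Roch
\[ \chi(\cO_D(G))=4d+c_2,\qquad c_2=\chi(\cO_X(4O))-\chi(\cO_X(4O-H)). \]
For $d>c_1-c_2$ the line bundle $\cO_D(G)\otimes f^*M^{-1}$ thus has positive
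Euler characteristic, and hence a nonzero section $s$. Lift the three products
$s\cdot f^*z_i$ to sections $s_i$ of $\cO_X(G)$.

Now restrict to $E$, where $G$ has degree $4$. The generic point of $D$ is a
closed point $P\in E$ of degree $N$. The rational map
$\theta=(s_0:s_1:s_2)$ from $E$ to $\PP^2_K$ is defined at $P$ and agrees
there with $f$. Therefore $Q(s_0,s_1,s_2)$, a section of a line bundle of
degree $12$ on $E$, vanishes at $P$. As $N>12$, it vanishes identically.

So $\theta$ defines a $K$-morphism $E\to E'$, and $3\deg\theta\leq4$. If
$\theta$ is constant, its value is a $K$-point and $f(D)$ is a section.
Otherwise $\theta$ is an isomorphism. By (F3) it extends to the surfaces, and
it agrees with $f$ on $D$ because it does so at $P$.
\end{proof}

Suitable curves $D$ are provided by Bertini's theorem.

\begin{lemma}\label{bertini}
Let $\cE$ be semistable. After a separable extension of $k$ of odd degree, a
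given very ample linear system on $X$ contains a regular, geometrically
integral curve $D$ that is finite and separable over $C$.
\end{lemma}

\begin{proof}
Let $T\subset C$ be a nonempty finite set of closed points outside which $C$
and $\pi$ are smooth. The fibres of $\pi$ are geometrically reduced. By
Bertini's theorem \cite[\S6]{Jo}, the members $D$ in a dense open subset of
the system are geometrically irreducible, are smooth outside $\pi^{-1}(T)$,
and meet the fibres over $T$ transversally at smooth points. Such a $D$ is
finite and flat over $C$ and \'etale over $T$, so it has the required
properties. A dense open subset of a projective space has a $k$-point if $k$
is infinite. If $k$ is finite, it has a point over every extension of large
enough degree.
\end{proof}

\section{The non-effective theorem}\label{sec:weak}

We now apply Proposition~\ref{extension} to the image of a tautological
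section.

\begin{proposition}\label{ample}
Let $\Phi$ be a universal isometry with $\phi(F)=F'$, and suppose that
$\chi_X\leq\chi_{X'}$. Every ample divisor on $X$ has a positive multiple $H$
such that
\[ \phi(H)=\theta_*H+V, \]
where $\theta\colon\bar\cE\to\bar\cE'$ is an isomorphism defined over an
extension of $k$ of odd degree, and $V$ is an effective divisor on $\bar X'$.
\end{proposition}

\begin{proof}
By Serre duality and vanishing, a large multiple $H$ is very ample and
satisfies the hypotheses of Proposition~\ref{extension}. Put
$c=\phi(H)\cdot O'$, and take a very ample $\fd$ of degree $d\geq d_0$. After
an extension of $k$ of odd degree, choose $D\in|H+\pi^*\fd|$ as in
Lemma~\ref{bertini}. Then $b=\pi|_D$ belongs to $\cB_C$ and has degree $N$.

The inclusion $D\subset X$ defines a section $\Delta$ of $X_b\to D$ with
$p_{b*}\Delta=D$. Its image under $\phi_b$ satisfies
\[ \phi_b(\Delta)\cdot F'_b=1,\qquad
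   \phi_b(\Delta)^2=-N\chi_X\geq-\chi_{X'_b}. \]
By Lemma~\ref{rr}(2) and (F4),
\begin{equation}\label{taut}
\phi_b(\Delta)=\Delta'+W,
\end{equation}
where $\Delta'$ is a section defined over $k$ and $W$ is effective and fibral.
Composing $\Delta'$ with $X'_b\to X'$ gives a morphism $f\colon D\to X'$ over
$C$.

The bijective isometries $\phi$ and $\phi_b$ commute with $p_b^*$, hence also
with its adjoint $p_{b*}$. Pushing \eqref{taut} forward, we obtain
\begin{equation}\label{push}
\phi(H)+dF'=\phi(D)=f_*D+V,
\end{equation}
where $V=p_{b*}W$ is effective and fibral. Since $V\cdot O'\geq0$, it follows
that $f_*D\cdot O'\leq d+c$.

Suppose that $f(D)$ is a section $S'$, so that $\Delta'=p_b^*S'$. Let $S$ be
the section congruent to $\phi^{-1}(S')$ modulo fibral classes. By
\eqref{taut},
\[ \Delta=p_b^*\phi^{-1}(S')+\phi_b^{-1}(W), \]
and the last term is fibral by Proposition~\ref{fibres}, applied to
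$\Phi^{-1}$ over $D$. By (F4) the sections $\Delta$ and $p_b^*S$ coincide.
Then $D=S$, which is impossible as $N>1$.

Hence $f$ extends to an isomorphism $\theta$ by Proposition~\ref{extension}.
Substituting $f_*D=\theta_*H+dF'$ in \eqref{push} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Exchanging the surfaces if necessary, we may assume $\chi_X\leq\chi_{X'}$.
Replacing $\Phi$ by $-\Phi$ if necessary, we may assume $\phi(F)=F'$.
Proposition~\ref{ample} gives an isomorphism $\theta$ over an extension $l/k$
of odd degree. After a translation, $\theta(O)=O'$. By (F3) only two
isomorphisms over $\bar k$ have this property. The size of the Galois orbit of
$\theta$ is thus at most two, and it divides $[l:k]$. So $\theta$ is defined
over $k$.
\end{proof}

\section{Effective isometries}\label{sec:effectivity}

Effectivity removes the term $V$ in Proposition~\ref{ample}. It is then enough
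to apply that proposition to one well chosen class.

\begin{lemma}\label{rigid}
Some ample class is fixed by no isometry of $NS(\bar X)$ other than the
identity.
\end{lemma}

\begin{proof}
Choose ample classes $H_1,\dots,H_\rho$ forming a basis of
$NS(\bar X)\otimes\Q$, and let
$U=\{\sum t_iH_i:1\leq t_i\leq2\}\subset NS(\bar X)\otimes\R$. An isometry
fixing $h\in U$ preserves the quadratic form $z\mapsto2(z\cdot h)^2/h^2-z^2$,
which is positive definite by (F1). As $U$ is compact, these forms are
uniformly comparable. The isometries with a fixed point in $U$ therefore form
a bounded, hence finite, set of integral matrices. Those other than the
identity have proper fixed subspaces. Take a rational point of $U$ outside
these finitely many subspaces and clear denominators.
\end{proof}

\begin{proposition}\label{level}
If $\Phi$ is effective, then $\phi\colon NS(\bar X)\to NS(\bar X')$ is induced
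by an isomorphism $\bar\cE\to\bar\cE'$.
\end{proposition}

\begin{proof}
We have $\phi(F)=F'$ because $-F'$ is not effective, and $\chi_X=\chi_{X'}$ by
Theorem~\ref{weak}. So Proposition~\ref{ample} applies to $\Phi^{-1}$. Choose
an ample divisor $H'$ on $\bar X'$ as in Lemma~\ref{rigid}, and enlarge $k$ so
that it is defined over $k$. After replacing $H'$ by a multiple, we get an
isomorphism $\eta\colon\bar\cE'\to\bar\cE$ and an effective divisor $V$ with
$\phi^{-1}(H')=\eta_*H'+V$. The classes $\phi^{-1}(H')$ and $\eta_*H'$ have
the same square, so
\[ 0=\bigl(\phi^{-1}(H')+\eta_*H'\bigr)\cdot V
    =H'\cdot\phi(V)+\eta_*H'\cdot V . \]
The first term on the right is nonnegative, since $\phi(V)$ is effective. The
second is positive unless $V=0$. Hence $V=0$, and the isometry
$\phi\circ\eta_*$ fixes $H'$. It is therefore the identity, and $\eta^{-1}$
induces $\phi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

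By Proposition~\ref{level}, each $\phi_b$ is induced by an isomorphism
$\theta_b\colon\bar\cE_b\to\bar\cE'_b$. In particular $\phi(O)$ is the class
of a section $S'$, which is defined over $k$ by (F4). By Theorem~\ref{weak}
and a translation, there is an isomorphism $\theta\colon\cE\to\cE'$ over $k$
with $\theta(O)=S'$.

For every $b$, the section $\theta_b(O_b)$ has class
$\phi_b(p_b^*O)=p_b^*S'$, so it equals $p_b^*S'$ by (F4). By (F3), $\theta_b$
is the base change of $\theta$ or of $\theta\circ\iota$. Suppose that $\theta$
fails to induce $\phi_{b_1}$ and that $\theta\circ\iota$ fails to induce
$\phi_{b_2}$. Pullback is injective, so both fail over a cover dominating
$b_1$ and $b_2$, a contradiction. Hence one of $\theta$ and $\theta\circ\iota$
induces $\Phi$, and both are defined over $k$.

Finally, any isomorphism inducing $\Phi$ takes $O$ to $S'$, and so is one of
these two. Over a suitable $b\in\cB_C$, the curve $E$ has a point of order $3$
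or $5$. The inversion moves the corresponding section, and by (F4) it moves
its class. So $\theta$ and $\theta\circ\iota$ induce different universal
isometries, which proves uniqueness. \qed

\end{document}
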